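\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dirac}{\slashed{\mathcal{D}}}
\newcommand{\DQ}{\Dirac{}^{Q}}
\newcommand{\ft}{[\![t]\!]}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\core}{\mathscr{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cl}{\mathrm{c}}
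\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}

\title[The index formula for Hamiltonian loop group spaces]{A short proof of the index formula for Hamiltonian loop group spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We give a simpler proof of Loizides's theorems on admissible K-theory classes of Hamiltonian loop group spaces: the existence of the index, non-abelian localization, and the Kirillov and fixed-point formulas. One anticommutator inequality shows that the Dirac operator is Fredholm on each weight space, and also identifies its index with that of a transversely elliptic operator of order zero. The cohomological formulas then follow from the Paradan--Vergne formula by summing two series.
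\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact, connected and simply connected Lie group, with maximal torus $T$ and loop group $LG$. Hamiltonian $LG$-spaces with proper moment map, studied by Meinrenken and Woodward \cite{MW}, behave in many ways like compact Hamiltonian $G$-spaces. The basic examples are coadjoint orbits and moduli spaces of framed flat connections on a surface. For the latter, the fixed-point formula of Alekseev, Meinrenken and Woodward \cite{AMW} yields the Verlinde formula.

Such a space $\M$ contains a finite dimensional non-compact Spin$_c$ submanifold $X$ \cite{LMS}, on which Loizides and Song \cite{LS1,LS2} developed an index theory. Loizides \cite{Lo} extended the theory to \emph{admissible} K-theory classes, which are represented by families of Fredholm operators. In \cite{Lo2} he applied it to obtain a gauge-theoretic counterpart of the Teleman--Woodward formula \cite{TW}. We give a new proof of the two main theorems of \cite{Lo}, under the original hypotheses. The terms in the statements are defined in the body of the article.

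\begin{theorem}\label{t:A}
Let $(\E,\nabla^\E,Q)$ be an admissible cycle representing $\sE\in K^\ad_T(\M)$. The coupled Dirac operator $\DQ$ is self-adjoint and has compact resolvent on each weight space. Its equivariant $L^2$-index is the locally finite sum
\begin{equation}\label{e:A}
\ind_T(\DQ)=\sum_{\beta\in\B}\ind_T(\sigma_\beta\otimes\sE_\beta),\qquad \B=\{\beta\in\tf\mid X^\beta\cap\phi^{-1}(\beta)\neq\emptyset\}.
\end{equation}
In particular $\ind_T(\sE):=\ind_T(\DQ)$ defines an $R(T)$-linear map $K^\ad_T(\M)\to R^{-\infty}(T)$.
\end{theorem}

\begin{theorem}\label{t:B}
\textup{(a)} If $\sE$ admits Chern character forms, then \eqref{e:A} converges as a series of distributions on $T$. For $u\in T$ and small $\xi\in\tf$,
\[ \ind_T(\sE)(u\exp\xi)=\int_{X^u}\Ch^u(\sE,\xi)\AS^u(\sigma,\xi). \]
\textup{(b)} Suppose $\sE_t\in\bC K^\ad_T(\M)\ft$ admits infinitesimally twisted $T\times\Pi$-equivariant Chern character forms, with twist $v_t$. Put $\Phi_t(u)=u\exp(t\ell^{-1}v_t(u))$, and for $g\in T_\ell$ let $g_t$ be the formal solution of $\Phi_t(g_t)=g$. Then $\Ch^{g_t}(\sE_t)\AS^{g_t}(\sigma)$ is $\Pi$-invariant, and
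\[ \ind_T(\sE_t)=\frac{1}{|T_\ell|}\sum_{g\in T_\ell}\frac{\delta_{g_t}}{\det(1+t\ell^{-1}\dd v_t(g_t))}\int_{X^g/\Pi}\Ch^{g_t}(\sE_t)\AS^{g_t}(\sigma). \]
\end{theorem}

The proof of Theorem \ref{t:A} in \cite{Lo} obtains the Fredholm property from finite propagation speed. It then introduces two Witten deformations, compares their resolvents by a method of Bismut and Lebeau, and appeals to Braverman's index theorem \cite{Br}. All of these steps are replaced here by one inequality (Lemma \ref{l:basic}) and one comparison argument (Proposition \ref{p:compare}). We show that $\DQ$ has an essentially positive anticommutator with the very operator that computes Atiyah's transversely elliptic index. This forces the two indices to agree.

For Theorem \ref{t:B}(a) we observe that the Kirwan vector field can be small only where the moment map is near a fixed lattice. A periodic partition of unity on $\tf$ then produces Paradan forms whose sum is exactly $1$, so the formula follows from Fubini's theorem, with no boundary terms at infinity. For (b), we check the deformed Poisson formula on well-chosen test functions and apply (a) at the points of $T_\ell$ themselves. This removes the Borel summation, the contour deformation and the formal localization lemma of \cite{Lo}.

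Besides standard elliptic theory we use two published results, both also used in \cite{Lo}: Atiyah's construction of the transversely elliptic index \cite{At}, and the cohomological formula for it due to Paradan and Vergne \cite{PV}, which builds on Berline--Vergne \cite{BV}. They are applied only on relatively compact sets. No lemma of \cite{Lo,LS1,LS2} is used beyond the description of the setting.

Several ideas are borrowed. The anticommutator calculation goes back to Tian and Zhang \cite{TZ}, and appears in this context in \cite{LS2,Lo}. The comparison argument is an elementary form of the positivity criterion of Connes--Skandalis and Kucerovsky \cite{CS,Ku}. The closest earlier work is the KK-theoretic proof of Braverman's theorem by Loizides, Rodsphon and Song \cite{LRS}, and an operator of order zero similar to ours occurs in \cite{Br}. Deducing a Kirillov formula by summing Paradan's forms \cite{Pa} is the strategy of \cite{PV2,Lo}, and our Fourier estimate is the one in \cite{Lo}. The proof of the Poisson formula is Jacobi's residue argument for Lagrange inversion, cf.\ \cite{Ge}.

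Section \ref{s:background} describes the geometry. Theorem \ref{t:A} is proved in Section \ref{s:analytic}, and Theorem \ref{t:B} in Section \ref{s:cohom}.

\bigskip
\noindent\textbf{Notation.} Commutators $[a,b]$ are graded. The index of an odd self-adjoint operator is that of its component from even to odd vectors. We write $\Pi=\ker(\exp\colon\tf\to T)$ and let $\Lambda$ be the weight lattice. The basic inner product `$\cdot$' identifies $\tf^*$ with $\tf$, so that $\Pi\subset\Lambda$. Characters are $(\exp\xi)^\lambda=e^{2\pi\ii\lambda\cdot\xi}$, Haar measure has total mass $1$, and $R^{-\infty}(T)=\bZ^\Lambda$. A subscript $[\lambda]$ denotes restriction to the $\lambda$-weight space. A level $\ell>0$ is a positive integer for each simple factor of $G$, and acts on $\tf$ by the corresponding scalars. The finite group $T_\ell=\ell^{-1}\Lambda/\Pi\subset T$ is the annihilator of $\ell\Pi\subset\Lambda$. We set $\xi_X(x)=\partial_s|_{s=0}\exp(-s\xi)x$. The constants $C,c>0$ may change from line to line.

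\section{The geometric setting}\label{s:background}

\subsection{The transversal}
Let $\M$ be a proper Hamiltonian $LG$-space with a spinor bundle of level $\ell>0$. The \emph{global transversal} $X\subset\M$ is the preimage under the moment map of a small thickening of $\tf\subset L\mathfrak{g}^*$ in the directions $\tf^\perp\subset\mathfrak{g}$. By construction (\cite{LMS}, \cite[Section 2.4]{Lo}) it carries the following structure, and we use nothing else about $\M$.
\begin{enumerate}[(X1)]
\item $X$ is an even dimensional manifold with boundary, with commuting actions of $T$ and $\Pi$. The action of $\Pi$ is free, proper and cocompact. The interior $X^\circ$ has a complete invariant metric. It is obtained from an invariant metric on $X$, of the form $\dd r^2+g_{\partial X}$ on an invariant collar, by replacing $\dd r$ with $\dd r/r$.
\item There is a $T$-equivariant map $\nu\colon X^\circ\to\tf^\perp$ that descends to a proper map on $X^\circ/\Pi$, and $|\dd\nu|/(1+|\nu|^2)\to0$ at $\partial X$.
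\item $X$ has a $T$-equivariant spinor bundle $\mathscr{S}$. Each $\eta\in\Pi$ has lifts $\widehat\eta$ to $\mathscr{S}$, and $u\widehat\eta u^{-1}\widehat\eta^{-1}=u^{\ell\eta}$ for $u\in T$. An invariant Hermitian connection on the anti-canonical line bundle $\mathscr{L}$ defines the moment map $\phi\colon X\to\tf$ by
\begin{equation}\label{e:phi}
\Lie^{\mathscr{L}}_\xi-\nabla^{\mathscr{L}}_{\xi_X}=4\pi\ii\,\phi\cdot\xi,\qquad\text{and}\qquad\phi(\eta x)=\phi(x)+\ell\eta .
\end{equation}
\end{enumerate}
It follows that $\phi$ is proper on $X$, and that
\[ w=(|\phi|^2+|\nu|^2)^{1/2} \]
is proper on $X^\circ$. The tensors $\dd\phi$, $\xi_X$ and $\nabla\xi_X$ are bounded, by periodicity and the product form of the metric.

\subsection{The Dirac operator}
Give $\mathscr{S}$ the Clifford connection induced by $\nabla^{\mathscr{L}}$. (A bounded change of connection does not affect the indices below.) Our convention is $\cl(p)^2=-|p|^2$. Let $(\mathscr{S}_{\tf^\perp},\cl_{\tf^\perp})$ be the spin representation of $\tf^\perp$, put $S=\mathscr{S}_{\tf^\perp}\hotimes\mathscr{S}$, and let $D$ be the Dirac operator of $\mathscr{S}$ acting on sections of $S$. Define
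\[ \Dirac=D+\ii\cl_{\tf^\perp}(\nu),\qquad\sigma(x,p)=\ii\cl(p)+\ii\cl_{\tf^\perp}(\nu(x)). \]

\subsection{The Kirwan vector field}
Let $\kappa(x)=\phi(x)_X(x)$, so that $|\kappa|\le C|\phi|$ and $|\nabla\kappa|\le C(1+|\phi|)$. Its zero set $\Z$ is the disjoint union of the compact sets $\Z_\beta=X^\beta\cap\phi^{-1}(\beta)$, $\beta\in\B$. Put $Z=\Z\cap\nu^{-1}(0)$ and $Z_\beta=\Z_\beta\cap\nu^{-1}(0)$. The odd self-adjoint endomorphism
\[ \Psi=\ii\cl_{\tf^\perp}(\nu)-\ii\cl(\kappa) \]
of $S$ has square $|\nu|^2+|\kappa|^2$, so it is invertible off $Z$.

\begin{lemma}\label{l:lattice}
There is a lattice $\Gamma\subset\tf$ with the following property. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that
\[ \dist(\phi(x),\Gamma)\le\epsilon+C_\epsilon|\kappa(x)|,\qquad x\in X. \]
In particular $\B\subset\Gamma$.
\end{lemma}
\begin{proof}
Since $X/\Pi$ is compact, only finitely many stabilizer algebras $\hf\subset\tf$ occur. They are rational, so some lattice $\Gamma=k^{-1}\Lambda$ contains all the orthogonal projections $\pr_\hf(\frac12\Lambda)$. If $y$ has stabilizer algebra $\hf$, then $2\phi(y)|_\hf$ is the weight of $\hf$ on $\mathscr{L}_y$ by \eqref{e:phi}. Hence $\pr_\hf\phi(y)\in\Gamma$.

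Choose a small invariant neighborhood $O$ of the orbit $Ty$ that retracts equivariantly onto $Ty$ with bounded differential, and on which $|\phi-\phi(y)|\le\epsilon$. Applying the differential to $\xi_X$ shows that $|\xi_X|\ge c|\xi-\pr_\hf\xi|$ on $O$ for all $\xi\in\tf$. The same then holds on every translate $\eta O$. Taking $\xi=\phi(x)$ for $x\in\eta O$ gives
\[ |\phi(x)-\pr_\hf\phi(\eta y)|\le\epsilon+c^{-1}|\kappa(x)|. \]
The translates of finitely many such sets $O$ cover $X$.
\end{proof}

\section{Admissible classes and their index}\label{s:analytic}

\subsection{Admissible cycles}
\begin{definition}[\cite{Lo}]\label{d:adm}
An \emph{admissible cycle} is a triple $(\E,\nabla^\E,Q)$ as follows.
\begin{enumerate}[(a)]
\item $\E\to X$ is a smooth graded Hilbert bundle with Hermitian connection $\nabla^\E$, both $T\times\Pi$-equivariant. As a $T$-bundle, $\E$ is a subbundle of $X\times\E_0$, where $\E_0$ is a unitary representation with finitely many weights.
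\item $Q$ is a $T$-equivariant family of odd self-adjoint operators with compact resolvent on the fibres of $\E$. It need not be $\Pi$-equivariant.
\item $Q$ sends smooth sections with values in its domain to smooth sections, parallel transport preserves the domain, and $[\nabla^\E,Q]$ is a smooth bounded section of $T^*X\otimes\mathscr{B}(\E)$.
\end{enumerate}
The set $K_T^\ad(\M)\subset K_T(\M)$ consists of the classes whose restriction to $X$ is represented by such a Fredholm family.
\end{definition}

By (a), the moment map $\phi_\E$ defined by $\Lie^\E_\xi-\nabla^\E_{\xi_X}=2\pi\ii\,\phi_\E\cdot\xi$ is norm continuous and periodic, hence bounded. By (c), if $\E$ is trivialized near $x$ by radial parallel transport, then $Q$ is the sum of the constant operator $Q_x$ and a smooth family of bounded operators.

Couple $D$ to $\nabla^\E$, keeping the same letter, and set
\[ \DQ=D+\ii\cl_{\tf^\perp}(\nu)+Q\quad\text{on}\quad L^2(X^\circ,\E\hotimes S). \]
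Its initial domain $\core$ consists of the smooth compactly supported sections with values in the domain of $Q$. Because the tensor product is graded, $Q$ anticommutes with $\cl(p)$ and $\cl_{\tf^\perp}(\nu)$, and hence with $\Psi$.

\subsection{The analytic index}
\begin{lemma}\label{l:basic}
For each $\lambda\in\Lambda$ there is a constant $C_\lambda$, depending on the cycle only through an upper bound for $\|\phi_\E\|$, such that
\begin{equation}\label{e:basic}
2\re\pair{\DQ v}{\Psi v}\ge\|wv\|^2-C_\lambda\|v\|^2,\qquad v\in\core_{[\lambda]}.
\end{equation}
\end{lemma}
\begin{proof}
The left side is $\pair{[\DQ,\Psi]v}{v}$. In a local orthonormal frame $e_j$,
\[ [\DQ,\Psi]=2|\nu|^2+\ii[D,\cl_{\tf^\perp}(\nu)]+2\ii\nabla_\kappa-\ii\sum_j\cl(e_j)\cl(\nabla_{e_j}\kappa). \]
The second term has norm at most $C|\dd\nu|$, which is at most $|\nu|^2+C$ by (X2). The last term is $O(1+|\phi|)$. By \eqref{e:phi}, on sections of $\E\hotimes S$ we have
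\[ \Lie_\xi=\nabla_{\xi_X}+2\pi\ii\,\phi\cdot\xi+O(|\xi|). \]
Here the remainder comes from $\nabla\xi_X$, from $\phi_\E$, and from the action on $\mathscr{S}_{\tf^\perp}$. Since $\Lie_\xi v=2\pi\ii(\lambda\cdot\xi)v$, taking $\xi=\phi(x)$ at each point gives
\[ 2\ii\nabla_\kappa v=\big(4\pi|\phi|^2-4\pi\lambda\cdot\phi+O(|\phi|)\big)v. \]
The term $4\pi|\phi|^2$ dominates those linear in $\phi$, and \eqref{e:basic} follows.
\end{proof}

\begin{proposition}\label{p:fredholm}
The operator $\DQ$ is essentially self-adjoint on $\core$. For each $\lambda$, the closure $A$ of $\DQ_{[\lambda]}$ has compact resolvent, and $\Psi$ is bounded from $\dom(A)$, with the graph norm, to $L^2$.
\end{proposition}
\begin{proof}
Trivialize $\E$ radially on a small ball about $x\in X^\circ$. There $\DQ$ differs by a bounded endomorphism from $A_0=Q_x+\Dirac$, whose two summands anticommute. Let $p_k$ be the spectral projection of $Q_x^2$ for $[0,k^2]$. The $p_k$ have finite rank, commute with $A_0$, and tend strongly to $1$.

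Suppose $v$ lies in the domain of the adjoint of $\DQ$ and has compact support in the ball. Then $p_kv\to v$ in the graph norm. By elliptic regularity $p_kv$ is of class $H^1$, so it is a graph norm limit of elements of $\core$. By completeness of the metric and a partition of unity, sections $v$ of this kind span a dense subspace of the domain of the adjoint. This proves essential self-adjointness.

For such $v$ we also have $\|A_0v\|^2=\|Q_xv\|^2+\|\Dirac v\|^2$, and therefore $\|v-p_kv\|\le k^{-1}\|A_0v\|$. Applying the Rellich lemma to $p_kv$, we see that multiplication by any function in $C_c^\infty(X^\circ)$ is compact from $\dom(\DQ)$ to $L^2$.

Finally $|\Psi|\le Cw$, so \eqref{e:basic} and the Cauchy--Schwarz inequality give
\[ \|wv\|\le C(\|Av\|+\|v\|),\qquad v\in\dom(A). \]
Thus $\Psi$ is bounded on $\dom(A)$. Since $w$ is proper, the inclusion $\dom(A)\to L^2$ is a norm limit of the compact operators just found.
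\end{proof}

We can now define $\ind_T(\DQ)=\sum_\lambda\ind(\DQ_{[\lambda]})e^\lambda\in R^{-\infty}(T)$.

\subsection{Transversely elliptic symbols}
Let $U\subset X^\circ$ be open, invariant and relatively compact, and let $T_T^*U$ be the set of covectors that annihilate the orbits.

\begin{theorem}[Atiyah {\cite[Lectures 2, 3]{At}}]\label{t:atiyah}
There is an $R(T)$-linear map $\ind_T\colon K_T^c(T_T^*U)\to R^{-\infty}(T)$ that takes values in distributions, commutes with extension by zero from invariant open subsets (excision), and is computed as follows. Let $B$ be an odd, invariant, self-adjoint pseudodifferential operator of order zero on $U$. Suppose that $B$ is the sum of an operator with compactly supported Schwartz kernel and a bundle endomorphism that extends to $\overline U$ and is invertible on $\partial U$. If the principal symbol of $B$ is invertible on $T_T^*U\setminus0$, then each $B_{[\lambda]}$ is Fredholm on $L^2$, and the class of the symbol has index $\sum_\lambda\ind(B_{[\lambda]})e^\lambda$.
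\end{theorem}

As usual, one passes to a closed manifold by using the endomorphism to trivialize the difference bundle near $\partial U$, and continuing $B$ by the identity.

Let $\sigma_\kappa(x,p)=\ii\cl(p)+\Psi(x)$. A covector $p\in T_T^*X^\circ$ is orthogonal to $\kappa$. Hence for real $a$,
\begin{equation}\label{e:square}
(a\,\ii\cl(p)+\Psi)^2=a^2|p|^2+|\kappa|^2+|\nu|^2\qquad\text{on }T^*_TX^\circ.
\end{equation}
So $\sigma_\kappa$ defines a class in $K^c_T(T^*_TU)$ whenever $\partial U\cap Z=\emptyset$. Since $\B$ is discrete, each $Z_\beta$ has such a neighborhood $U_\beta$ containing no other point of $Z$. We write $\sigma_\beta$ and $\sE_\beta$ for the restrictions of $\sigma_\kappa$ and $\sE$ to $U_\beta$.

\subsection{Non-abelian localization}
Fix $\lambda$. Take the constant $C_\lambda$ of Lemma \ref{l:basic} for a number that bounds both $\|\phi_\E\|$ and the lengths of the weights of $\E_0$.

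\begin{proposition}\label{p:compare}
Suppose that $U$ contains $\{w^2\le C_\lambda+1\}$ and that $\partial U\cap Z=\emptyset$. Then $\ind(\DQ_{[\lambda]})$ is the multiplicity of $\lambda$ in $\ind_T(\sigma_\kappa|_U\otimes\sE)$.
\end{proposition}
\begin{proof}
\emph{Step 1: making $\ker Q$ a vector bundle.} This is the standard stabilization of \cite{AS}. For a finite dimensional invariant subspace $V\subset\E_0$, let $j\colon X\times V\to\E^-$ be orthogonal projection, multiplied by an invariant compactly supported function equal to $1$ near $\overline U$. Each $Q_x^+$ is Fredholm and surjectivity is an open condition. By compactness we can therefore choose $V$ so that $Q^++j\colon\dom(Q^+)\oplus V\to\E^-$ is surjective near $\overline U$.

Add to $\E$ an even and an odd copy of $X\times V$, with the trivial connection. Replace $Q$ by $Q+j+j^*$, where $j$ is defined on the even copy. The new cycle is admissible, represents $\sE$, and satisfies \eqref{e:basic} with the same $C_\lambda$. Its index is unchanged, because the two copies cancel and $j$ is bounded.

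We may thus assume that near $\overline U$ the kernel $N=\ker Q$ is a smooth graded bundle of finite rank. It represents $\sE$ there, and $Q$ is uniformly bounded below on $N^\perp|_{\overline U}$. Let $P$ be the orthogonal projection onto $N$, and put $D_N=PDP$.

\emph{Step 2: Atiyah's operator.} Choose an invariant $\chi\in C_c^\infty(U,[0,1])$ equal to $1$ near $Z\cap U$. Choose an even invariant pseudodifferential operator $R$ on $N\hotimes S$, of order $-\frac12$, with scalar principal symbol $\chi(x)|p|^{-1/2}$ and with Schwartz kernel compactly supported in $U\times U$. Extend $F=R^*D_NR$ by zero on $N^\perp\hotimes S$ and outside $U$. On all of $X^\circ$ define
\[ B=F+\chi^2Q+\Psi. \]
Over $U$ this operator is the direct sum of two parts.

On $N^\perp\hotimes S$ it acts pointwise, with square $\chi^4Q^2+|\kappa|^2+|\nu|^2$. So this part is bounded below.

On $N\hotimes S$ it is $B_N=F+\Psi$, with principal symbol $\chi^2\ii\cl(p)/|p|+\Psi$. By \eqref{e:square}, Theorem \ref{t:atiyah} applies to $B_N$. The class of its symbol is represented by $a\,\ii\cl(p)+\Psi$ with $a=\chi^2/\max(1,|p|)$. Deforming $a$ linearly to $1$ and using \eqref{e:square} again, we find that this class is $\sigma_\kappa|_U\otimes\sE$. Thus $m=\ind(B_N)_{[\lambda]}$ is the multiplicity in the statement.

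\emph{Step 3: positivity.} Let $A$ be as in Proposition \ref{p:fredholm}, and let $\|v\|_U$ be the $L^2$-norm over $U$. We claim that
\begin{equation}\label{e:pos}
2\re\pair{Av}{Bv}\ge\|v\|^2-C\|v\|_U^2,\qquad v\in\core_{[\lambda]}.
\end{equation}
The summand $\Psi$ of $B$ satisfies this inequality, by \eqref{e:basic} and the choice of $U$. It suffices to show that each of the other two summands contributes at least $-C\|v\|_U^2$. First,
\begin{align*}
2\re\pair{Av}{\chi^2Qv}&=2\|\chi Qv\|^2+\big\langle(2\chi\cl(\dd\chi)Q+\chi^2[D,Q])v,v\big\rangle\\
&\ge\|\chi Qv\|^2-C\|v\|_U^2.
\end{align*}
With the Cauchy--Schwarz inequality, this also shows that $\chi^2Q$, and hence $B$, is bounded from $\dom(A)$ to $L^2$. Second, $PA-D_NP$ is a bounded endomorphism over $U$, because $PQ=0$. As $F$ is bounded, $\pair{Av}{Fv}$ differs by $O(\|v\|_U^2)$ from
\[ \pair{D_Nv'}{R^*D_NRv'}=\|D_NRv'\|^2+\pair{R^*D_N[R,D_N]v'}{v'},\qquad v'=Pv. \]
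Since $R$ has scalar principal symbol, $[R,D_N]$ has order $-\frac12$. So $R^*D_N[R,D_N]$ has order zero and is bounded. This proves \eqref{e:pos}.

\emph{Step 4: comparison.} Add to $L^2(U,N\hotimes S)_{[\lambda]}$ a finite dimensional graded space $W$ with $\dim W^+-\dim W^-=-m$. Let $A$ and $B$ act on $W$ by zero, and include the $W$-component of $v$ in $\|v\|_U$. Then \eqref{e:pos} still holds. Now $(B_N)_{[\lambda]}$ has index zero, and we must show that $A$ has index zero too.

Choose an odd self-adjoint operator $k$ of finite rank such that $(B_N)_{[\lambda]}+k$ is invertible. By density we may assume that its range lies in $C_c^\infty(U,N\hotimes S)_{[\lambda]}\oplus W$. Since $A$ is local, $|\pair{Av}{kv}|=|\pair{v}{Akv}|\le C\|v\|_U^2$. Hence $B'=B+k$ satisfies \eqref{e:pos}, and by Step 2 we have $\|B'v\|\ge c\|v\|_U$. Expanding the square gives, for $s\ge0$ and $v\in\dom(A)$,
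\[ \|(A+sB')v\|^2\ge\|Av\|^2+s\|v\|^2+(c^2s^2-Cs)\|v\|_U^2. \]
The inclusion of $\dom(A)$ in $L^2$ is compact. This estimate therefore shows that both components $(A+sB')^\pm$ are semi-Fredholm on $\dom(A)$ for all $s\ge0$, so their indices are independent of $s$. It also shows that both are injective for large $s$. Thus $\ind A^+\le0$ and $-\ind A^+=\ind A^-\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Let $\B_0\subset\B$ be any finite set containing all $\beta\in\B$ with $|\beta|^2\le C_\lambda+1$. The compact set $\{w^2\le C_\lambda+1\}\cup\bigcup_{\beta\in\B_0}Z_\beta$ has an invariant relatively compact neighborhood $U$ whose closure meets no other $Z_\beta$. By Proposition \ref{p:compare} and excision, $\ind(\DQ_{[\lambda]})$ is the multiplicity of $\lambda$ in $\sum_{\beta\in\B_0}\ind_T(\sigma_\beta\otimes\sE_\beta)$. Since $\B_0$ may be enlarged by any one element, each remaining term has multiplicity zero at $\lambda$. This proves local finiteness and \eqref{e:A}. The right side of \eqref{e:A} depends only on $\sE$, and does so $R(T)$-linearly.
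\end{proof}

\begin{remark}
The proof uses bounds on $[\nabla^\E,Q]$ only over compact sets. The global bound in Definition \ref{d:adm}(c) can therefore be dropped.
\end{remark}

\section{The cohomological formulas}\label{s:cohom}

\subsection{Characteristic forms}
Equivariant forms are invariant forms depending on $\xi\in\tf$, with differential $\dd_\xi=\dd+2\pi\ii\,\iota(\xi_X)$. The Atiyah--Segal--Singer integrand on $X^u$ is the fibre integral along $\pi\colon T^*X^u\to X^u$,
\[ \AS^u(\sigma,\xi)=(-1)^{\dim(X^u)/2}\pi_*\frac{\Td(T_\bC X^u,\xi)\Ch^u(\sigma,\xi)}{\Ch^u(\lambda_{-1}\mathcal{N}_\bC,\xi)}, \]
where $\mathcal{N}$ is the normal bundle of $X^u$. It is defined for small $\xi$. The form $\Ch^u(\sigma,\xi)$ is the product of the Chern character of $\ii\cl(p)$ and the pullback under $\nu$ of that of the Bott class of $\tf^\perp$. The latter is a multiple of a Thom form, whose support may be taken as small as we like. In particular the support of $\AS^u$ is compact modulo $\Pi$ in $X^\circ$. We make all choices $\Pi$-invariantly. Then the commutation relation in (X3) gives
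\begin{equation}\label{e:ASper}
\eta^*\AS^u(\sigma,\xi)=(u\exp\xi)^{\ell\eta}\AS^u(\sigma,\xi),\qquad\eta\in\Pi.
\end{equation}

\begin{definition}[\cite{Lo}]\label{d:chern}
\emph{Chern character forms} for $\sE\in\bC K_T^\ad(\M)$ are $\dd_\xi$-closed forms $\Ch^u(\sE,\xi)$ on $X^u$, for $u\in T$, that are smooth in $\xi\in\tf$ and satisfy:
\begin{enumerate}[(a)]
\item for small $\xi_0$, the form $\Ch^u(\sE,\xi_0+\xi)$ restricts on $X^{u\exp\xi_0}$ to $\Ch^{u\exp\xi_0}(\sE,\xi)$;
\item on each $U_\beta^u$ they represent the equivariant Chern character of $\sE_\beta$;
\item the Fourier transforms of the functions $\xi\mapsto\Ch^u(\sE,\xi)_x$ are supported in a fixed compact set;
\item $|\Ch^u(\sE,\xi)_x|\le C(1+|\phi(x)|)^{m'}(1+|\xi|)^m$ for some constants $C,m,m'$.
\end{enumerate}
\end{definition}

Fix such forms, and write $\alpha^u(\xi)=\Ch^u(\sE,\xi)\AS^u(\sigma,\xi)$. Only finitely many isotropy representations occur in $X$. So for each $u$ there is a ball $\mathsf{B}_u\subset\tf$ about $0$ on which $\AS^u$ is defined, and such that (a) and the equality $X^{u\exp\xi_0}=(X^u)^{\xi_0}$ hold for all $\xi_0\in\mathsf{B}_u$.

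\subsection{The Paradan--Vergne formula}
Let $\Theta$ be the $1$-form dual to $\kappa$, and define $\theta\colon X^\circ\to\tf$ by $\theta\cdot\xi=\Theta(\xi_X)$. Then
\[ \dd_\xi\Theta=\dd\Theta+2\pi\ii\,\theta\cdot\xi,\qquad\theta\cdot\phi=|\kappa|^2. \]
Away from $\Z$ we have $\theta\ne0$, so the integral $\omega=\Theta\int_0^\infty e^{s\dd_\xi\Theta}\dd s$ converges after pairing with a test function of $\xi$. It satisfies $\dd_\xi\omega=-1$. For an invariant function $\chi$ that is locally constant near $\Z$, \emph{Paradan's form} \cite{Pa} is the closed equivariant form with generalized coefficients
\[ P_\chi=\chi-\dd\chi\wedge\omega. \]
It is linear in $\chi$, and $P_1=1$. If $\chi$ vanishes near $\Z$, then $P_\chi=-\dd_\xi(\chi\omega)$.

Call $\chi$ a \emph{cutoff for} $\beta\in\tf$ if it is invariant, has compact support in $X$, and equals $1$ near $\Z_\beta$ and $0$ near $\Z\setminus\Z_\beta$.

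\begin{theorem}[Paradan--Vergne {\cite[Theorem 5.6 and Section 3]{PV}}]\label{t:PV}
Let $\chi$ be a cutoff for $\beta\in\B$ such that $P_\chi\AS^u$ is supported in $U_\beta$. For $\xi$ in some neighborhood of $0$,
\begin{equation}\label{e:PV}
\ind_T(\sigma_\beta\otimes\sE_\beta)(u\exp\xi)=\int_{X^u}P_\chi(\xi)\alpha^u(\xi).
\end{equation}
Moreover, for $\xi_0\in\mathsf{B}_u$ and $\xi$ near $0$, the integral for $u$ at $\xi_0+\xi$ equals the integral for $u\exp\xi_0$ at $\xi$.
\end{theorem}

The first assertion is their formula for a symbol pushed by a $1$-form, and involves only the class in Definition \ref{d:chern}(b). The second is the compatibility by which they show that these integrals define a distribution on $T$. It is the abelian localization formula at the zeros of $(\xi_0)_X$, and uses Definition \ref{d:chern}(a). Together the two assertions show that \eqref{e:PV} holds on the whole ball $\mathsf{B}_u$, which does not depend on $\beta$.

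The support condition can be removed. Indeed, changing the cutoff or the Thom form changes the integrand by the differential of a compactly supported form, and by such changes we can shrink its support into any neighborhood of $Z_\beta$. So \eqref{e:PV} holds for every cutoff. For the same reason, the integral is zero when $\beta\notin\B$.

\subsection{The Kirillov formula}
\begin{proof}[Proof of Theorem \ref{t:B}\textup{(a)}]
Let $\Gamma$ be the lattice of Lemma \ref{l:lattice}. Choose $h\in C_c^\infty(\tf,[0,1])$, equal to $1$ on a ball of some radius $2\epsilon$ about $0$, whose $\Gamma$-translates sum to $1$. Put $\chi_\gamma=h(\phi-\gamma)$ for $\gamma\in\Gamma$. Where $\dd\chi_\gamma\ne0$ we have $\dist(\phi,\Gamma)\ge2\epsilon$, and hence $|\kappa|\ge c:=\epsilon/C_\epsilon$. Each $\chi_\gamma$ is a cutoff for $\gamma$, the sum $\sum_\gamma|\dd\chi_\gamma|$ is bounded, and
\[ \sum_{\gamma\in\Gamma}P_{\chi_\gamma}=P_1=1. \]
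We multiply this identity by $\alpha^u$ and integrate. Only the interchange of sum and integral needs justification.

Fix $f\in C_c^\infty(\mathsf{B}_u)$ and set
\[ a_x(\zeta)=\int_\tf f(\xi)\alpha^u(\xi)_x\,e^{2\pi\ii\zeta\cdot\xi}\dd\xi. \]
By Definition \ref{d:chern}(c), $\Ch^u(\sE,\cdot)_x$ is unchanged by convolution with a fixed Schwartz function. By (d), each of its $\xi$-derivatives is therefore $O((1+|\phi(x)|)^{m'})$ on the support of $f$. By \eqref{e:ASper}, the form $e^{-2\pi\ii\phi\cdot\xi}\AS^u(\sigma,\xi)$ is periodic up to constant phases, so its $\xi$-derivatives are bounded. Integration by parts gives, for every $k$,
\begin{equation}\label{e:decay}
|a_x(\zeta)|\le C_k(1+|\phi(x)|)^{m'}(1+|\phi(x)+\zeta|)^{-k}.
\end{equation}

The pairing of $P_{\chi_\gamma}\alpha^u$ with $f$ is
\[ \chi_\gamma\,a(0)-\dd\chi_\gamma\wedge\Theta\int_0^\infty e^{s\dd\Theta}a(s\theta)\,\dd s. \]
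The form $\Theta e^{s\dd\Theta}$ is bounded by a polynomial in $s$ and $|\phi|$. Where $\dd\chi_\gamma\ne0$,
\[ |\phi+s\theta|^2\ge|\phi|^2+2s|\kappa|^2\ge|\phi|^2+2c^2s. \]
So \eqref{e:decay} shows that, for every $k$,
\[ \sum_\gamma|\chi_\gamma a(0)|\le C_k(1+|\phi|)^{-k},\qquad\sum_\gamma|\dd\chi_\gamma\wedge\Theta\,e^{s\dd\Theta}a(s\theta)|\le C_k(1+|\phi|+s)^{-k}. \]
The support of $\alpha^u$ is compact modulo $\Pi$, so by \eqref{e:phi} these bounds are integrable over it, and over $s\ge0$, when $k$ is large. Fubini's theorem and \eqref{e:PV} now give
\[ \sum_{\beta\in\B}\ind_T(\sigma_\beta\otimes\sE_\beta)(u\exp\xi)=\int_{X^u}\alpha^u(\xi) \]
as distributions on $\mathsf{B}_u$. Finitely many of the sets $u\exp(\mathsf{B}_u)$ cover $T$, so the series converges in $\mathcal{D}'(T)$. By Theorem \ref{t:A}, its sum has the same Fourier coefficients as $\ind_T(\sE)$.
\end{proof}

\subsection{Formal Poisson summation}
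From now on $t$ is a formal variable, and all identities are understood order by order in $t$. Let $v_t\in\tf_\bC\otimes\bC R(T)\ft$, and put
\[ \Phi_t(u)=u\exp(t\ell^{-1}v_t(u)),\qquad J=\det(1+t\ell^{-1}\dd v_t). \]
For $g\in T$, write $g_t=g\exp(g_t^+)$ with $g_t^+\in t\,\tf_\bC\ft$. The equation $\Phi_t(g_t)=g$ reads $g_t^+=-t\ell^{-1}v_t(g\exp g_t^+)$, and has a unique solution by recursion. For $f\in C^\infty(T)\ft$, define $f(g_t)\in\bC\ft$ by substituting $g_t^+$ into the Taylor series of $f$ at $g$. The functional $\delta_{g_t}\colon f\mapsto f(g_t)$ is a ring homomorphism, and is a series of distributions supported at $g$. In the same way, for a form $\alpha^g(\xi)$ on $X^g$ we put $\alpha^{g_t}=\alpha^g(g_t^+)$.

\begin{lemma}\label{l:poisson}
In $\mathcal{D}'(T)\ft$ we have
\[ \sum_{\eta\in\Pi}\Phi_t^{\ell\eta}=\frac1{|T_\ell|}\sum_{g\in T_\ell}\frac{\delta_{g_t}}{J(g_t)}. \]
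\end{lemma}
\begin{proof}
The left side converges, since each coefficient of $\Phi_t(u)^{\ell\eta}$ is $u^{\ell\eta}$ times a polynomial in $\eta$ with coefficients smooth in $u$. Use a basis of $\Pi$ as coordinates on $\tf$, and let $y=\xi+t\ell^{-1}v_t(\exp\xi)$. The closed forms $\dd y_i$ on $T$ are cohomologous to $\dd\xi_i$, and $J\,\dd u=\dd y_1\cdots\dd y_r$. Hence $\int_TJ\,\dd u=1$. If $\lambda\in\Lambda$ is nonzero, say $\lambda_1\ne0$, then
\[ \Phi_t^\lambda J\,\dd u=(2\pi\ii\lambda_1)^{-1}\dd\big(\Phi_t^\lambda\,\dd y_2\cdots\dd y_r\big), \]
so $\int_T\Phi_t^\lambda J\,\dd u=0$.

Now pair both sides of the lemma with $\Phi_t^\lambda J$, for any $\lambda\in\Lambda$. The left side gives $1$ if $\lambda\in\ell\Pi$, and $0$ otherwise. The right side gives $|T_\ell|^{-1}\sum_gg^\lambda$, which is the same. Since $\Phi_t^\lambda J\equiv u^\lambda$ modulo $t$, the lowest nonzero coefficient of the difference of the two sides would annihilate every character. So the difference is zero.
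\end{proof}

\subsection{The fixed-point formula}
\begin{definition}[\cite{Lo}]\label{d:twist}
A series $\sE_t\in\bC K_T^\ad(\M)\ft$ admits \emph{infinitesimally twisted $T\times\Pi$-equivariant Chern character forms}, with twist $v_t$, if its coefficients have Chern character forms such that
\[ \eta^*\Ch^u(\sE_t,\xi)=e^{2\pi\ii t\,v_t(u\exp\xi)\cdot\eta}\Ch^u(\sE_t,\xi),\qquad\eta\in\Pi. \]
\end{definition}

\begin{proof}[Proof of Theorem \ref{t:B}\textup{(b)}]
Let $\alpha^u(\xi)=\Ch^u(\sE_t,\xi)\AS^u(\sigma,\xi)$. By \eqref{e:ASper} and Definition \ref{d:twist},
\begin{equation}\label{e:twist}
\eta^*\alpha^u(\xi)=\Phi_t(u\exp\xi)^{\ell\eta}\alpha^u(\xi).
\end{equation}
For $u=g\in T_\ell$ and $\xi=g_t^+$ the factor is $g^{\ell\eta}=1$. So $\alpha^{g_t}$ is $\Pi$-invariant.

Choose $\rho\in C_c^\infty(X)$ whose $\Pi$-translates sum to $1$. Part (a) and \eqref{e:twist} give, for small $\xi$,
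\[ \ind_T(\sE_t)(u\exp\xi)=\sum_{\eta\in\Pi}\int_{X^u}\rho\,\eta^*\alpha^u(\xi)=\Big(\sum_{\eta\in\Pi}\Phi_t(u\exp\xi)^{\ell\eta}\Big)\int_{X^u}\rho\,\alpha^u(\xi). \]
The last integral is a smooth function of $\xi$. By Lemma \ref{l:poisson}, the index therefore vanishes near every $u\notin T_\ell$. Near $g\in T_\ell$ we take $u=g$, and find that the index equals $\delta_{g_t}/(|T_\ell|J(g_t))$ times
\[ \int_{X^g}\rho\,\alpha^g(g_t^+)=\int_{X^g/\Pi}\alpha^{g_t}. \]
This is the asserted formula.
\end{proof}

\end{document}
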